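\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\D}{\mathbf{D}_0}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\lead}{in}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{\bf Analytic integrability around an arbitrary isolated planar singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that an analytically integrable planar vector field with an isolated singularity is determined among integrable fields, up to analytic orbital equivalence, by a jet of explicit order. Nothing is assumed about its linear part or its leading term, and the bound on the order is optimal. We also find all the quasi-homogeneous leading terms for which integrability means orbital equivalence to the leading term itself.
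\end{abstract}

\section{Introduction and statement of the main results}

Consider a planar differential system
\begin{equation}\label{sys}
\dot x=P(x,y),\qquad \dot y=Q(x,y),
\end{equation}
real or complex analytic near the origin, and put $\F=(P,Q)^T$. The system is \emph{analytically integrable} if it has a nonconstant analytic first integral near the origin. We say that $\F$ has an \emph{isolated singularity} if $P$ and $Q$ are coprime, that is, if the Milnor number $\mu=\dim\C\{x,y\}/(P,Q)$ is finite. We allow $\mu=0$. Two vector fields are \emph{orbitally equivalent} if a formal change of variables takes one to a unit multiple of the other. A field with a nonconstant formal first integral has an analytic one \cite{MM}, so orbital equivalence preserves analytic integrability.

A nondegenerate singular point with integrable linear part is analytically integrable exactly when it is orbitally linearizable. Algaba, Garc\'{\i}a and Gin\'e \cite{AGG} proved the analogue for generic nilpotent points, with a quasi-homogeneous leading term in place of the linear part. The non-generic nilpotent case was treated in \cite{ADGG}. In this work we give a criterion of this kind for every isolated singularity.

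\smallskip

We use the notation of \cite{AGG}. Fix a type $\bt=(t_1,t_2)$ of coprime positive integers, give $x,y$ the weights $t_1,t_2$, and put $|\bt|=t_1+t_2$ and $\D=(t_1x,t_2y)^T$. A vector field is quasi-homogeneous of degree $j$ if its components are quasi-homogeneous of degrees $j+t_1$ and $j+t_2$. We expand
\[
\F=\F_r+\F_{r+1}+\cdots,\qquad \F_r\neq0,
\]
and put $h=\D\wedge\F_r$. The lowest quasi-homogeneous part of a function $f$ is $\lead f$, and its Hamiltonian field is $\X_f=(-f_y,f_x)^T$. A change of variables is \emph{near-identity} if it differs from the identity by a vector field whose terms have positive degree.

For a field with an isolated singularity we define the \emph{excess} $e$ and the order $N$ by
\begin{equation}\label{defN}
e=t_1t_2\,\mu-(r+t_1)(r+t_2),\qquad N=e+\max\{r,\,2r-|\bt|\}.
\end{equation}
We have $e\geq0$, with equality exactly when $\F_r$ has an isolated singularity (Lemma \ref{excess}).

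\begin{theorem}\label{main}
Let $\F$ have an isolated singularity, and let $\G$ be an analytically integrable vector field with $\G_j=\F_j$ for all $j\leq N$. Then $\F$ is analytically integrable if and only if it is orbitally equivalent to $\G$. The change of variables can be chosen analytic and near-identity, and real if $\F$ and $\G$ are real.
\end{theorem}

\begin{remark}
The existence of $\G$ is a condition on $\F_r+\cdots+\F_N$ alone, and it is clearly necessary for integrability. When it holds, $\G$ can be chosen polynomial, with a polynomial first integral (see Section \ref{curves}). In the main theorem of \cite{AGG}, $\F_r$ is nilpotent, polynomially integrable and has an isolated singularity. There $e=0$ and $r=t_2-t_1$, so $N=r$ and we may take $\G=\F_r$.

For $\bt=(1,1)$ and a field vanishing to order $n\geq1$, Theorem \ref{main} involves the Taylor polynomial of degree
\[
\mu-n^2+\max\{n,\,2n-3\}\leq\mu .
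\]
In particular, \emph{an integrable field is determined among integrable fields by its $\mu$-jet}.
\end{remark}

The second result gives the exact range in which the leading term is itself a model. Here the singularities of $\F_r$ and $\F$ need not be isolated.

\begin{theorem}\label{main2}
Let $\F_r\neq0$ be quasi-homogeneous and polynomially integrable. The following statements are equivalent.
\begin{description}
\item[a)] All factors of $h$ are simple, and $r\leq t_1+t_2$.
\item[b)] Every analytically integrable $\F=\F_r+\cdots$ is orbitally equivalent to $\F_r$.
\item[c)] Every analytically integrable $\F=\F_r+\cdots$ has a formal Lie symmetry $\xi=\D+\cdots$, that is, $[\F,\xi]=\lambda\F$ for some series $\lambda$.
\end{description}
When they hold, the equivalence and the symmetry can be chosen analytic, and the existence of either one characterizes the analytic integrability of $\F$.
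\end{theorem}

The third result shows that $N$ cannot be lowered in Theorem \ref{main}.

\begin{theorem}\label{main3}
There are analytically integrable fields $\F$ and $\G$, the first with an isolated singularity, that agree in all degrees $j<N$ and are not orbitally equivalent. One may prescribe either
\begin{description}
\item[a)] any type and any polynomially integrable $\F_r$ with an isolated singularity, or
\item[b)] the type $(1,1)$ and any values $r\geq0$ and $e\geq0$.
\end{description}
\end{theorem}

For null linear part, \cite{AGG} leaves open the case where $h$ has multiple factors and the case where $\F_r$ is not Hamiltonian. Theorem \ref{main} applies to both. The Hamiltonian case with simple factors is solved in \cite{AGaG}, and one family with multiple factors is studied in \cite{ACGG}. Other papers treat particular leading terms: quadratic Lotka--Volterra fields \cite{AGR1}, cubic Kolmogorov fields \cite{AGR2}, and families whose integrable members are equivalent to semi-quasi-homogeneous systems \cite{AGRG,ARG}. Examples where statement {\bf b)} of Theorem \ref{main2} fails appear in \cite{AGR2,AGRG,ARG}. The link with Lie symmetries comes from \cite{AGR0}.

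The closest results in the theory of foliations are those of Genzmer and Paul \cite{GP1,GP2}. They give normal forms for complex functions, possibly non-reduced, with the topology of a quasi-homogeneous function. Over $\C$, the case $e=0$ of our results is essentially within the scope of their work. Our main contribution is the general case $e>0$ with its optimal bound, together with the non-isolated leading terms in Theorem \ref{main2}. When $\F$ and $\G$ are both Hamiltonian, determinacy by the $\mu$-jet is Tougeron's theorem \cite{T}. For finite determinacy results on other classes of foliations, see \cite{Tr}.

The difficulty in Theorem \ref{main} is that we are given a jet of the vector field and not of a first integral. On the resolution, two first integrals may differ by fractional powers of one of them, and Lemma \ref{key} shows that these powers are small enough. We then glue local equivalences using the cohomology of the sheaf of tangent vector fields, an idea taken from Mattei \cite{M}. The calculus on the resolution tree is in the spirit of \cite{FJ}.

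\section{Resolution of an integrable singularity}

In this section and the next we work over $\C$. We put $\tau=t_1t_2$ and $\omega_\F=Q\,dx-P\,dy$, so that $h=\omega_{\F_r}(\D)$.

\subsection{The excess and the invariant curves}\label{curves}

\begin{lemma}\label{excess}
Let $\F$ have an isolated singularity. Then $e\geq0$, and $e=0$ if and only if $\F_r$ has an isolated singularity. If $\G_j=\F_j$ for all $j\leq r+e$, then $\G$ has the same Milnor number as $\F$.
\end{lemma}

\begin{proof}
Substitute $(x^{t_1},y^{t_2})$ for $(x,y)$ in $P$ and $Q$. This multiplies their intersection number by $\tau$ and turns weighted degrees into ordinary ones. Blow up the origin, and let $u$ be a local equation of the exceptional line. The divisors of $P/u^{r+t_1}$ and $Q/u^{r+t_2}$ are effective and have no common component. Their total intersection number is $\tau\mu-(r+t_1)(r+t_2)=e$. They meet exactly when $\F_r$ vanishes somewhere outside the origin. This proves the first two claims.

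At each point of the line the two functions generate an ideal of colength at most $e$, which therefore contains $u^e$. By Nakayama's lemma this ideal does not change when multiples of $u^{e+1}$ are added to the generators. This proves the last claim.
\end{proof}

\begin{lemma}\label{iif}
Let $\G=\G_r+\cdots$ have the analytic first integral $f=\prod f_i^{m_i}$, where the $f_i$ are distinct irreducible germs. Put $s=\prod f_i$. Then $s\,df/f$ is analytic with coprime coefficients, and
\[
\omega_\G=V\,\frac{df}{f},\qquad V=gs,
\]
where $g$ is a greatest common divisor of the components of $\G$. The polynomial $\D\wedge\G_r$ is a nonzero constant multiple of $\lead V$. The ideals $(g)$ and $(V)$ are preserved by orbital equivalence.
\end{lemma}

\begin{proof}
The form $s\,df/f$ does not vanish at the smooth points of $s=0$, and near the origin $df$ vanishes only on $f=0$. So its coefficients are coprime, and $\omega_\G$ is a multiple of it. The leading part of $\omega_\G$ is $\lead V\,d(\lead f)/\lead f$, and Euler's identity gives the claim on $\lead V$. Finally, $f$ is constant, hence zero, on every formal invariant curve of $\G/g$ through the origin. So the $f_i$ are exactly the irreducible formal invariant curves of $\G/g$.
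\end{proof}

Truncating $g$ and the $f_i$ at a high order gives a polynomial field with a polynomial first integral and with the same jet as $\G$, to any prescribed order.

\subsection{The resolution tree}

Until the end of Section \ref{equiv}, $\G$ is an analytically integrable field with an isolated singularity. The numbers $r,\mu,e,N$ are those of $\G$, and $f,V,m_i$ are as in Lemma \ref{iif}. Thus $V$ is reduced and has weighted order $d=r+|\bt|$.

Perform the minimal sequence of blow-ups that makes the ideal $(x^{t_2},y^{t_1})$ invertible. These blow-ups are toric, and the order of vanishing along the last curve $E_0$ is the weighted order. Then perform the fewest further blow-ups for which the total transform of $V=0$ has normal crossings. Call the result $\pi:M\to(\C^2,0)$. Let $\Delta$ be the reduced exceptional divisor and $S=\sum S_i$ the strict transform of $V=0$. We call the $S_i$ \emph{branches}. By minimality, every $(-1)$-curve other than $E_0$ meets the rest of $\Delta+S$ in at least three points.

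Let $K$ be the divisor of $\pi^*(dx\wedge dy)$. Define divisors $H,A,B,C$ supported on $\Delta$ by
\[
(x^{t_2},y^{t_1})\cO_M=\cO_M(-H),\qquad A=K+\Delta,
\]
\[
\dv V=B+S,\qquad \dv f=C+\textstyle\sum m_iS_i .
\]
We write $L_E$ for the coefficient of a curve $E$ in a divisor $L$, and $v_E$ for the order along $E$. Then $H_{E_0}=\tau$, $A_{E_0}=|\bt|$ and $B_{E_0}=d$. Also $H\cdot E_0=-1$, $H\cdot E=0$ for $E\neq E_0$, and
\[
-A\cdot E=2-\val E,\qquad -B\cdot E=S\cdot E,\qquad -C\cdot E=\textstyle\sum m_iS_i\cdot E,
\]
where $\val E$ is the valency of $E$ in the dual tree of $\Delta$.

Root this tree at $E_0$, and let $E^-$ be the parent of $E\neq E_0$. For a rational divisor $L$ supported on $\Delta$ put
\[
\wh L(E)=\frac{\tau L_E}{H_E},\qquad L[E]=H_{E^-}L_E-H_EL_{E^-},\qquad \ell_E=\frac{\tau}{H_EH_{E^-}},
\]
and $L[E_0]=L_{E_0}$. We have
\begin{align}
\wh L(E)-\wh L(E^-)&=\ell_E\,L[E],\label{incr}\\
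L[E]&=-H_E\,(L\cdot E)+\sum_{E'\text{ child of }E}L[E'],\label{flux}\\
-\tau\,L\cdot L'&=L_{E_0}L'_{E_0}+\sum_{E\neq E_0}\ell_E\,L[E]\,L'[E].\label{energy}
\end{align}
The first identity is immediate. The second follows by expanding $H_E(L\cdot E)-L_E(H\cdot E)$. For the third, multiply (\ref{flux}) by $\wh{L'}(E)$ and sum over $E$.

Put $\nu_E=B[E]$ and $a_E=A[E]$. Let $E_i$ be the curve met by $S_i$. By (\ref{flux}),
\begin{equation}\label{mass}
\nu_E=\sum H_{E_i},\qquad C[E]=\sum m_iH_{E_i},
\end{equation}
where the sums run over the branches for which $E_i$ is $E$ or a descendant of $E$.

The \emph{core} $\cT$ is the smallest subtree that contains $E_0$ and all curves meeting the rest of $\Delta+S$ in at least three points. Its complement is a union of chains of curves of self-intersection at most $-2$. Each chain meets at most one branch, and only on its last curve.

\begin{lemma}\label{tree}
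We have $\nu_E\geq2a_E\geq2$ for all $E\in\cT\setminus\{E_0\}$, and
\begin{equation}\label{esum}
e=\sum_{E\in\cT\setminus\{E_0\}}\ell_E\,\nu_E(\nu_E-a_E).
\end{equation}
\end{lemma}

\begin{proof}
We first show that $a_E=\gcd(H_E,H_{E^-})$ for $E\neq E_0$. A toric curve with $(v_E(x),v_E(y))=(i,j)$ has $A_E=i+j$ and $H_E=\min\{t_2i,t_1j\}$. Adjacent pairs $(i,j)$ have determinant $\pm1$. So after the toric blow-ups both sides equal $t_2$ on one side of $E_0$ and $t_1$ on the other. Blowing up a corner adds the pairs $(H_E,A_E)$ of the two curves, which preserves both sides. Blowing up another point of $E$ creates a curve with the pair $(H_E,A_E+1)$, for which both sides equal $H_E$.

For $E\neq E_0$, identity (\ref{flux}) reads
\begin{equation}\label{amon}
H_E-a_E=\sum_{E'\text{ child of }E}(H_E-a_{E'}).
\end{equation}
All terms are nonnegative, so $a_E\leq a_{E'}$ for each child $E'$. Also $\nu_E\geq\nu_{E'}$ by (\ref{mass}). It is therefore enough to prove $\nu_E\geq2a_E$ for the leaves $E\neq E_0$ of $\cT$.

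On a chain outside $\cT$ with last curve $E''$, the number $a$ is constant and equal to $H_{E''}$, and $\nu$ is either $0$ or $H_{E''}$. If the chain is attached to $E\in\cT$, then $H_E\geq2H_{E''}$, because $H$ has intersection zero with its curves and their self-intersections are at most $-2$.

Let $E\neq E_0$ be a leaf of $\cT$. Each child contributes at least $H_E/2$ to (\ref{amon}), and $a_E>0$, so there is at most one child. If there is none, then $a_E=H_E$ and $E$ meets at least two branches. If there is one, then $a_E\leq H_E/2$ and $E$ meets at least one branch. In both cases $\nu_E\geq2a_E$.

A foliation with an analytic first integral is a non-dicritical generalized curve, so $\mu$ equals the Milnor number of the reduced equation $V$ of its separatrices \cite{CLS}. A'Campo's formula \cite{AC} gives
\[
\mu-1=\sum_EB_E(\val E+S\cdot E-2)=-B\cdot(B-A).
\]
Since $e=\tau(\mu-1)-d(d-|\bt|)$, identity (\ref{energy}) gives $e=\sum_{E\neq E_0}\ell_E\nu_E(\nu_E-a_E)$. The terms outside $\cT$ vanish.
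\end{proof}

Put $\kappa=\max\{0,|\bt|-r\}$ and $\sigma=N+|\bt|=e+2r+\kappa$, and define
\[
Z=\frac{\sigma}{\tau}H-B,\qquad W=B-2A+\frac{\kappa}{\tau}H .
\]
The divisor $Z$ measures how close $\F$ and $\G$ are on $M$. The divisor $W$ measures how close their first integrals must be for the gluing in Section \ref{equiv}. For $E\in\cT$, let $e_E\geq0$ be the part of the sum (\ref{esum}) that comes from the strict descendants of $E$.

\begin{lemma}\label{WZ}
For $E\in\cT$ we have $W_E\geq0$ and $\wh Z(E)-\wh W(E)\geq e_E$.
\end{lemma}

\begin{proof}
We have $\wh W(E_0)=r-|\bt|+\kappa\geq0$, and the increments $\ell_E(\nu_E-2a_E)$ of $\wh W$ are nonnegative on $\cT$. By (\ref{incr}),
\[
\wh Z(E)-\wh W(E)=e-\sum 2\ell_{E'}(\nu_{E'}-a_{E'}),
\]
where $E'\neq E_0$ runs over the path from $E_0$ to $E$. Now use $\nu_{E'}\geq2$ and (\ref{esum}).
\end{proof}

For $\alpha\geq0$ put $R_\alpha=\{E\in\cT:\alpha C_E\leq Z_E\}$. By (\ref{incr}) and (\ref{mass}), $\wh Z-\alpha\wh C$ does not increase as we move away from $E_0$. Hence $R_\alpha$ contains the parent of each of its vertices.

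\begin{lemma}\label{key}
Let $\alpha>0$. Assume that $\alpha m_i\geq1$ for every branch $S_i$ attached to a vertex of $R_\alpha$, directly or through a chain outside $\cT$. Then $\alpha C_E>W_E$ for all $E\in\cT$.
\end{lemma}

\begin{proof}
Put $\rho=\wh Z-\alpha\wh C$ and $\delta_E=\nu_E-\alpha C[E]$. Then $R_\alpha=\{\rho\geq0\}$ and
\[
\rho(E^-)=\rho(E)+\ell_E(2\nu_E-\delta_E).
\]
We claim that
\begin{equation}\label{claim}
\delta_E\,\rho(E)<2e_E\qquad\text{for all }E\in\cT\text{ with }\delta_E>0 .
\end{equation}
We argue by induction from the leaves. The claim is clear if $\rho(E)<0$, so let $E\in R_\alpha$. By (\ref{mass}), the branches attached to $E$ contribute $H_{E_i}(1-\alpha m_i)\leq0$ to $\delta_E$. Hence $\delta_E\leq\sum\delta_{E'}$, where $E'$ runs over the children of $E$ in $\cT$ with $\delta_{E'}>0$. In particular there is such a child. Lemma \ref{tree} gives $\delta(2\nu-\delta)\leq\nu^2\leq2\nu(\nu-a)$ at each of them. Therefore
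\begin{align*}
\delta_E\,\rho(E)&\leq\sum\delta_{E'}\bigl(\rho(E')+\ell_{E'}(2\nu_{E'}-\delta_{E'})\bigr)\\
&<\sum\bigl(2e_{E'}+2\ell_{E'}\nu_{E'}(\nu_{E'}-a_{E'})\bigr)\leq2e_E,
\end{align*}
which proves (\ref{claim}).

Suppose that $\alpha C_E\leq W_E$ for some $E\in\cT$, and take such an $E$ closest to $E_0$. If $E=E_0$, then $W_{E_0}>0$, so $\kappa=0$ and $\delta_E=d-\alpha C_{E_0}\geq2|\bt|$. Otherwise $\wh W-\alpha\wh C$ increases from $E^-$ to $E$, and (\ref{incr}) gives $\delta_E>2a_E$. In both cases $\delta_E>2$. Moreover $\rho(E)\geq\wh Z(E)-\wh W(E)\geq e_E$ by Lemma \ref{WZ}. This contradicts (\ref{claim}).
\end{proof}

\subsection{Necessary conditions of integrability}\label{nec}

Contract the chains outside $\cT$, and call the resulting surface $\Mb$. We keep the same letters for the images of our divisors, so the components of $\Delta$ are now the vertices of $\cT$.

Each chain becomes a Hirzebruch--Jung singularity \cite[III.5]{BHPV}. This is a quotient of $(\C^2,0)$ by a cyclic group acting diagonally, and freely outside the origin. The curves that meet the two ends of the chain become coordinate axes. At such a point we work in the covering chart, with objects invariant under the group. Orders along curves are the same in the chart and on $\Mb$.

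After absorbing a unit into $u$, every point of a component $E$ of $\Delta$ is the origin of a chart $(u,w)$ in which $E=\{u=0\}$ and $f=u^{C_E}w^m$. There are three cases:
\begin{description}
\item[i)] $w=0$ is another component $E'$ of $\Delta$, and $m=C_{E'}$;
\item[ii)] $w=0$ is a branch $S_i$, and $m=m_i$;
\item[iii)] $m=0$.
\end{description}
The \emph{logarithmic frame} is $(du/u,dw/w)$ in case i) and $(du/u,dw)$ otherwise. For vector fields we use the dual frame. Put $\eta=w\,df/f$ in case ii) and $\eta=df/f$ otherwise. In the logarithmic frame $\eta$ is analytic and nowhere zero, and $\omega_\G$ is the product of $\eta$ and a local equation of $B$.

\begin{proposition}\label{close}
Let $\F$ be analytically integrable, with $\F_j=\G_j$ for $j\leq N$. After replacing $f$ by a power, there is a first integral $\tilde f$ of $\F$ with the following properties.
\begin{description}
\item[a)] In cases {\rm i)} and {\rm iii)}, $\tilde f/f$ is a unit. In case {\rm ii)}, $\tilde f=u^{C_E}\tilde w^m$ with $\tilde w$ analytic.
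\item[b)] $v_E(\tilde f/f-1)>W_E$ for all $E\in\cT$.
\end{description}
If $\F$ and $f$ are real, then $\tilde f$ can be chosen real.
\end{proposition}

\begin{proof}
The form $\theta=\omega_\F-\omega_\G$ is a finite combination, with analytic coefficients, of forms $x^iy^j\,dx/x$ and $x^iy^j\,dy/y$ with $t_1i+t_2j>\sigma$. Since $v_E(x^iy^j)\geq(t_1i+t_2j)H_E/\tau$, in the logarithmic frame we have
\begin{equation}\label{theta}
v_E(\theta/V)>Z_E\geq0\qquad(E\in\cT).
\end{equation}
So in each chart the foliation of $\F$ is defined by $\eta$ plus a form whose logarithmic coefficients vanish on $\Delta$. In case iii) this foliation is regular, with leaf $u=0$. In cases i) and ii) it is a saddle with eigenvalues $m$ and $-C_E$. Such a saddle has exactly two separatrices. One is $u=0$. The other is a smooth transversal curve $\tilde w=0$, which is $w=0$ in case i).

Let $\tilde f$ be a first integral of $\F$ vanishing at the origin. Its zero set is invariant. So in each chart $\tilde f$ is a unit times $u^{\tilde C_E}\tilde w^{\tilde m}$, with $\tilde m=0$ in case iii). At a saddle the eigenvalues force $\tilde C_E/C_E=\tilde m/m$. As $\Delta$ is connected, all these ratios equal one positive rational number. Replacing $f$ and $\tilde f$ by powers, we make it $1$. This only multiplies $V$ by a constant. Absorbing the unit into $\tilde w$ in case ii), we obtain {\bf a)}.

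Put $\varphi=\tilde f/f-1$, which we may assume is not identically zero, and $\alpha_E=v_E(\varphi)/C_E\geq0$. From $d\tilde f\wedge(\omega_\G+\theta)=0$ we get
\[
d\varphi\wedge\frac{df}{f}=-\frac{\tilde f}{f}\;\frac{d\tilde f}{\tilde f}\wedge\frac{\theta}{V}.
\]
By (\ref{theta}), the right side has order greater than $Z_E$ along $E$ in the logarithmic frame.

Suppose that $v_E(\varphi)\leq Z_E$, that is, $E\in R_{\alpha_E}$. In a chart write $\varphi=u^{\alpha_EC_E}(\varphi_0(w)+O(u))$, with $\varphi_0\neq0$ meromorphic. The lowest term on the left side must vanish, which gives $w\varphi_0'=\alpha_Em\,\varphi_0$. Hence $\alpha_Em$ is an integer and $\varphi_0=c\,w^{\alpha_Em}$. In case i) the function $\varphi$ is analytic, so $v_{E'}(\varphi)\leq\alpha_EC_{E'}$. We have proved:
\begin{itemize}
\item[$(*)$] If $E\in R_{\alpha_E}$, then $\alpha_{E'}\leq\alpha_E$ for every neighbour $E'$ of $E$ in $\cT$, and $\alpha_Em_i\in\mathbb{Z}$ for every branch $S_i$ that meets $E$ on $\Mb$.
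\end{itemize}
If $\alpha_{E_0}=0$, the same computation shows that $\tilde f/f$ is a nonzero constant on $E_0$. This constant is $\lead\tilde f/\lead f$, so it is real if $f$ and $\tilde f$ are. Dividing $\tilde f$ by it, we may assume that $\alpha:=\alpha_{E_0}>0$.

Suppose that {\bf b)} fails at a vertex $E_*$. Then $\alpha_{E_*}C_{E_*}\leq W_{E_*}\leq Z_{E_*}$. By $(*)$, the property $E\in R_{\alpha_E}$ passes from a vertex to its parent, and $\alpha_{E^-}\leq\alpha_E$. Going from $E_*$ to the root we obtain $\alpha\leq\alpha_{E_*}$.

Next we show that $\alpha_E=\alpha$ on $R_\alpha$, by induction from the root. Let $E\in R_\alpha$ and $\alpha_{E^-}=\alpha$. Then $(*)$ at $E^-$ gives $\alpha_E\leq\alpha$. Hence $E\in R_{\alpha_E}$, and $(*)$ at $E$ gives $\alpha\leq\alpha_E$.

By $(*)$ again, $\alpha m_i$ is a positive integer for every branch attached to $R_\alpha$. Lemma \ref{key} now gives $\alpha_{E_*}C_{E_*}\geq\alpha C_{E_*}>W_{E_*}$, a contradiction.
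\end{proof}

\section{Orbital equivalence}\label{equiv}

We now construct a change of variables that takes $f$ to $\tilde f$. Cohomology is taken on germs of neighbourhoods of the exceptional divisor. Put $\varepsilon=1/\max_EH_E$, and define on $\Mb$
\[
Y_k=\lfloor W+k\varepsilon H\rfloor+\Delta,\qquad k\geq0 .
\]
By Lemma \ref{WZ}, $\Delta\leq Y_k\leq Y_{k+1}\leq Y_k+\Delta\leq2Y_k$. The coefficients of $Y_k$ tend to infinity. Let $\Theta_k$ be the sheaf of vector fields whose logarithmic coefficients vanish on $Y_k$, and let $\cK_k\subset\Theta_k$ consist of those that annihilate $f$.

\begin{lemma}\label{vanish}
$H^1(\cK_k/\cK_{k+1})=0$ for all $k\geq0$.
\end{lemma}

\begin{proof}
In the logarithmic frame $\omega_\G$ has divisor $B$ and $dx\wedge dy$ has divisor $A$. So $\G$ is locally a nowhere zero logarithmic field times an equation of $B-A$. The sections of $\cK_k$ are meromorphic multiples of $\G$, and hence
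\[
\cK_k\simeq\cO_{\Mb}(B-A-Y_k)=\cO_{\Mb}(K-\lfloor\lambda H\rfloor),\qquad\lambda=\kappa/\tau+k\varepsilon .
\]
We use the local vanishing theorem \cite[Section 9.4]{L}. It states that if $\pi:M\to\C^2$ is a log resolution of an ideal, with inverse image $\cO_M(-H)$, then $R^1\pi_*\cO_M(K-\lfloor\lambda H\rfloor)=0$ for every rational $\lambda\geq0$. (The case $\lambda=0$ is the Grauert--Riemenschneider theorem.)

By the Leray sequence, the direct image of $\cO_M(K-\lfloor\lambda H\rfloor)$ on $\Mb$ has $H^1=0$. This direct image is a subsheaf of $\cK_k$, and the quotient has finite support. So $H^1(\cK_k)=0$. Finally $H^2(\cK_{k+1})=0$, because $\Delta$ is a curve.
\end{proof}

\begin{proposition}\label{glue}
Let $f$ and $\tilde f$ be as in Proposition \ref{close}. There is an analytic near-identity change of variables $\Phi$ with $f\circ\Phi=\tilde f$. It can be chosen real if $f$ and $\tilde f$ are real.
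\end{proposition}

\begin{proof}
Let $\cG_k$ be the sheaf on $\Delta$ of germs of biholomorphisms of the form
\[
(u(1+p),\,w(1+q))\ \text{ in case i)},\qquad (u(1+p),\,w+q)\ \text{ otherwise},
\]
where $p$ and $q$ vanish on $Y_k$. They are required to commute with the group of the chart. These maps fix $\Delta$ pointwise and form groups that do not depend on the charts. Read $(p,q)$ as the logarithmic coefficients of a vector field $\xi$. Composition adds these fields modulo terms vanishing on $2Y_k$. So we obtain an injective homomorphism $\cG_k/\cG_{k+1}\to\Theta_k/\Theta_{k+1}$.

Let $\cA_k\subset\cG_k$ consist of the maps that preserve $f$. For such a map, expanding $f=u^{C_E}w^m$ shows that $\eta(\xi)$ vanishes on $2Y_k$. Since $\eta$ is nowhere zero, $\xi\in\cK_k+\Theta_{k+1}$. Conversely, the time-one flow of $\xi\in\cK_k$ lies in $\cA_k$ and has class $\xi$. Thus
\begin{equation}\label{graded}
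\cA_k/\cA_{k+1}\simeq\cK_k/\cK_{k+1}.
\end{equation}

The equation $f\circ\Psi=\tilde f$ has local solutions in $\cG_0$. Indeed, $\varphi=\tilde f/f-1$ vanishes along each $E$ to at least the order given by $Y_0$. In cases i) and iii) take $\Psi=(u(1+\varphi)^{1/C_E},w)$. In case ii), multiply $\tilde w$ by a root of unity so that $\tilde w/w=1$ on $u=0$. Then $\tilde w/w=(1+\varphi)^{1/m}$ is invariant under the group of the chart, and $\tilde w-w$ vanishes on $Y_0$. Take $\Psi=(u,\tilde w)$.

Suppose that we have local solutions $\Psi_i\in\cG_0$ on a cover of $\Delta$, with $\Psi_i\circ\Psi_j^{-1}\in\cA_k$. This holds for $k=0$. By (\ref{graded}) and Lemma \ref{vanish}, after refining the cover there are $\Gamma_i\in\cA_k$ with $\Psi_i\circ\Psi_j^{-1}\equiv\Gamma_i\circ\Gamma_j^{-1}$ modulo $\cA_{k+1}$. The solutions $\Gamma_i^{-1}\circ\Psi_i$ then satisfy the same condition for $k+1$.

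At step $k$ the functions $x\circ\Psi_i$ agree modulo $\cO(-Y_k)$, and later steps do not change them modulo $\cO(-Y_k)$. The same holds for $y\circ\Psi_i$. By the theorem on formal functions,
\[
\varprojlim_k H^0\bigl(\cO_{\Mb}/\cO_{\Mb}(-Y_k)\bigr)=\C[[x,y]].
\]
So we obtain a formal map $\Phi$ with $f\circ\Phi=\tilde f$. It is near-identity, because $v_{E_0}(x\circ\Psi_i-x)>t_1$ and $v_{E_0}(y\circ\Psi_i-y)>t_2$.

Suppose that $f$ and $\tilde f$ are real. Then the conjugate series $\bar\Phi$ is another solution. The near-identity map $\bar\Phi\circ\Phi^{-1}$ equals $\exp\xi$ for a unique formal field $\xi$ with terms of positive degree. This map preserves $f$ and its conjugate is its inverse, so $\xi(f)=0$ and $\bar\xi=-\xi$. Hence $\exp(\xi/2)\circ\Phi$ is a real solution.

Finally, by Artin's theorem \cite{Ar}, a formal solution of a real or complex analytic equation can be approximated to any order by convergent solutions over the same field. We apply it to $f\circ\Phi=\tilde f$.
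\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{main2} and \ref{main3}}

\begin{proof}[Proof of Theorem \ref{main}]
If $\F$ is orbitally equivalent to $\G$, it is analytically integrable by \cite{MM}. Conversely, let $\F$ be analytically integrable. By Lemma \ref{excess}, $\G$ has an isolated singularity with the same $r,\mu,e,N$ as $\F$. Propositions \ref{close} and \ref{glue} give first integrals $f$ of $\G$ and $\tilde f$ of $\F$, and a change $\Phi$ of the required kind with $f\circ\Phi=\tilde f$. The forms $\Phi^*\omega_\G$ and $\omega_\F$ are proportional to $d\tilde f$ and have coprime coefficients. So they differ by a unit.
\end{proof}

We shall use two standard facts about coprime quasi-homogeneous polynomials $p,q$ of positive degrees $i,j$. Both follow from the fact that $p,q$ is a regular sequence.
\begin{description}
\item[(F1)] The Hilbert series of $\C[x,y]/(p,q)$ is $\frac{(1-z^i)(1-z^j)}{(1-z^{t_1})(1-z^{t_2})}$. So the highest degree in which this algebra is nonzero is $i+j-|\bt|$.
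\item[(F2)] If $\lead\tilde p=p$ and $\lead\tilde q=q$, then $\lead a\in(p,q)$ for every nonzero $a\in(\tilde p,\tilde q)\,\C[[x,y]]$.
\end{description}

\begin{proof}[Proof of Theorem \ref{main2}]
\emph{{\bf a)} implies {\bf b)} and {\bf c)}.} Let $\F$ have the first integral $f$, with $f(0)=0$. Write $\F=g\G$, where $\G=\G_{r'}+\cdots$ has an isolated singularity. Put $g_0=\lead g$, $f_0=\lead f$ and $n=\deg g_0=r-r'$. By Lemma \ref{iif}, $h$ is a constant times $g_0\lead s$. So $\lead s$ is reduced, and it has the same zeros as $f_0$. Lemma \ref{iif}, applied to $f_0$, shows that $\G_{r'}$ has an isolated singularity.

Thus $\G$ has excess $0$, and $r'\leq|\bt|$. By Theorem \ref{main}, after an analytic near-identity change we have $\F=g\,\G_{r'}$, with a new $g$ that still satisfies $\lead g=g_0$. If $n=0$ this proves {\bf b)}.

Let $n>0$. The polynomials $g_0$ and $\G_{r'}(g_0)$ are coprime. Indeed, $g_0$ is reduced, so a common factor would be an invariant curve of $\G_{r'}$. It would divide $\lead s$ and be a multiple factor of $h$. By (F1), or trivially if $\G_{r'}(g_0)$ is constant, these two polynomials generate everything of degree greater than $n+r-|\bt|$. Since $r\leq|\bt|$, every quasi-homogeneous polynomial of degree $k>n$ has the form
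\[
a\,\G_{r'}(g_0)+b\,g_0,
\]
where $a\G_{r'}$ and $b$ have degree $k-n>0$. Write the lowest term of $g-g_0$ in this way, and replace $g$ by $(1-b)\,g\circ\exp(-a\G_{r'})$. This removes that term, and the flow preserves $f_0$. In the limit we obtain a near-identity $\Phi$ and a unit $U$ with
\[
f_0\circ\Phi=f_0,\qquad g\circ\Phi=Ug_0 .
\]
They are real if the data are real, and by Artin's theorem we may take them analytic. Then $\Phi^*\F$ is a unit multiple of $g_0\G_{r'}=\F_r$, which proves {\bf b)}. The image of $\D$ under the resulting near-identity change is the symmetry required in {\bf c)}.

\smallskip
\emph{{\bf c)} implies {\bf b)}.} We follow \cite{AGR0}, with the sign convention $[\F_k,\D]=k\F_k$. This identity allows us to remove the terms of positive degree of $\xi$ one at a time, so we may assume $\xi=\D$. Then $\lambda(0)=r$. Choose a series $U$ with $U(0)=1$ and $\D(U)=(r-\lambda)U$. We get $[U\F,\D]=rU\F$, so $U\F=\F_r$. This argument does not use the integrability of $\F$, so it also proves the last assertion of the theorem.

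\smallskip
\emph{{\bf b)} implies {\bf a)}.} Let $f_0$ be a quasi-homogeneous first integral of $\F_r$. Then $\omega_{\F_r}=V_0\,df_0/f_0$, where $V_0$ is a constant multiple of $h$.

Suppose that $p^2$ divides $h$, with $p$ irreducible over the ground field. Let $m\geq0$ be the multiplicity of $p$ in $f_0$. Take a quasi-homogeneous $q$ coprime to $h$ with $\deg q>\deg p$, and put
\[
V=V_0\,\frac{p+q}{p},\qquad f=f_0^2\Bigl(\frac{p+q}{p}\Bigr)^m,\qquad\omega_\F=\frac V2\,\frac{df}{f}.
\]
Then $\F=\F_r+\cdots$ is analytic and integrable. The germ $V$ has more distinct irreducible factors than $V_0$. By Lemma \ref{iif}, $\F$ is not orbitally equivalent to $\F_r$.

Suppose now that $h$ is reduced and $k:=r-|\bt|>0$. With $g$ and $V$ as in Lemma \ref{iif}, consider the following property of an integrable field $\F$:
\begin{itemize}
\item[(E)] there is a formal field $\xi$ such that $\omega_\F(\xi)$ is a unit times $V$, and $\xi(g)\in(g)$.
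\end{itemize}
It is invariant under orbital equivalence, and $\F_r$ has it with $\xi=\D$. We construct an integrable $\F=\F_r+\cdots$ without it. Write $\F_r=g_0\G_{r'}$ and $n=\deg g_0$ as before.

If $n>0$, then by (F1) there is a polynomial $a\notin(g_0,\G_{r'}(g_0))$ of degree $n+k$. Put $g=g_0+a$ and $\F=g\G_{r'}$. A field $\xi$ as in (E) has the form $U\D+b\G_{r'}$ with $U$ a unit. Then
\[
\xi(g)=U(ng+ka)+b\,\G_{r'}(g)\in(g).
\]
So $a\in(g,\G_{r'}(g))$, which contradicts (F2).

If $n=0$, write $f_0=\prod p_i^{m_i}$ and $V_0=c\prod p_i$, with the $p_i$ irreducible over $\C$. By (F1) there is a polynomial $a$ of degree $2r=\deg V_0+k$ outside the ideal of the components of $\F_r$. By (F1) and induction on the number of factors, the products $\prod_{j\neq i}p_j$ generate everything of degree greater than $\deg V_0-|\bt|$. Hence
\[
a=\sum_im_iq_i\prod_{j\neq i}p_j,\qquad\deg q_i=\deg p_i+k .
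\]
In the real case we take $a$ real, and by averaging we assign conjugate $q_i$ to conjugate $p_i$. Put
\begin{equation}\label{pert}
f=\prod(p_i+q_i)^{m_i},\qquad V=c\prod(p_i+q_i),\qquad\omega_\F=V\,\frac{df}{f}.
\end{equation}
Euler's identity gives
\[
\omega_\F(\D)-(\deg f_0)V=cka+\text{terms of higher degree}.
\]
If (E) held, the left side would lie in the ideal of the components of $\F$. This contradicts (F2).
\end{proof}

\begin{remark}
In the construction for a multiple factor, the degree of $q$ can be arbitrarily large. So without an isolated singularity, Theorem \ref{main} can fail for every finite order.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main3}]
{\bf a)} Take $\F=\F_r$. If $r\leq|\bt|$, then $N=r$ and we take $\G=x\F_r$. If $r>|\bt|$, we take for $\G$ the field defined by (\ref{pert}). It agrees with $\F_r$ in all degrees less than $r+k=2r-|\bt|=N$.

{\bf b)} The case $e=0$ follows from {\bf a)}. For $e\geq1$ put
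\[
f=f_e=x^{r+e+2}+x^ry^2+y^{r+2},\qquad\F=\X_f .
\]
For $r\geq1$ we have $f_x=x^{r-1}q$ and $f_y=yp$, where
\[
q=(r+e+2)x^{e+2}+ry^2,\qquad p=2x^r+(r+2)y^r .
\]
Adding the four intersection numbers gives
\[
\mu=(r-1)+r(r-1)+(e+2)+2r=(r+1)^2+e,
\]
and the result also holds for $r=0$. So $\F$ has excess $e$. If $r\leq2$, then $N=r+e$, and $\G=\X_{f_{e+1}}$ agrees with $\F$ below degree $N$ and has a different Milnor number.

Let $r\geq3$, so that $N=2r+e-2$, and put $J=(f_x,f_y)$. We first show that $x^{2r+e}\notin J$. Otherwise $x^{r+e+1}\in(q,f_y)$, and (F2) for the weights $(2,e+2)$ gives $x^{r+e+1}\in(q,x^ry)$. But $\C[x,y]/(q)$ is free over $\C[x]$ with basis $1,y$, and the multiples of $x^ry$ form the submodule generated by $x^ry$ and $x^{r+e+2}$. This is a contradiction.

The Hamiltonian fields of $f+cx^{2r+e}$ agree with $\F$ below degree $N$. Suppose that they are orbitally equivalent to $\F$ for all real $c$. Since $f$ is reduced, every formal first integral of $\F$ is a series in $f$ \cite{MM}. So all these functions lie in the orbit of $f$ under changes of variables in the source and the target. In a space of jets of high order this orbit is smooth and locally closed. It contains infinitely many points of the line $f+cx^{2r+e}$, hence a Zariski open part of it that includes $f$. So $x^{2r+e}$ is tangent to the orbit at $f$. As $J$ contains a power of the maximal ideal, we get
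\[
x^{2r+e}-\psi(f)\in J
\]
for some series $\psi$.

The relations $xf_x,yf_y\in J$ show that $f$ is congruent modulo $J$ to a constant times $x^{r+e+2}$. Since $r+e+2<2r+e<2(r+e+2)$, the term $x^{2r+e}$ cannot cancel against a power of $x^{r+e+2}$. So $J$ contains a nonzero series in $x$ of order at most $2r+e$. Then $x^{2r+e}\in J$, which we have excluded.
\end{proof}

\section{Examples}

Let $m_1\neq m_2$ be positive integers, and consider the systems
\begin{equation}\label{ex}
\begin{aligned}
\dot x&=-4m_1y^3(y^2+x^4)-2m_2y(x^2+y^4)+\cdots,\\
\dot y&=2m_1x(y^2+x^4)+4m_2x^3(x^2+y^4)+\cdots,
\end{aligned}
\end{equation}
where the dots are arbitrary analytic terms of order at least $8$. The polynomial part $\G$ is a degenerate center with
\[
f=(x^2+y^4)^{m_1}(y^2+x^4)^{m_2},\qquad V=(x^2+y^4)(y^2+x^4).
\]
For every type, $\lead V$ has a multiple factor, so no choice of type gives a leading term with an isolated singularity. For $\bt=(1,1)$ the leading term is $(-2m_2x^2y,\,2m_1xy^2)^T$, which is not Hamiltonian.

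Each factor of $V$ has Milnor number $3$, and their intersection number is $4$. Hence $\mu=3+3+2\cdot4-1=13$. Since $r=2$, we have $e=4$ and $N=6$, which corresponds to the Taylor polynomial of degree $7$. By Theorem \ref{main}, system (\ref{ex}) is analytically integrable if and only if an analytic change of variables and of time removes the dots.

\smallskip

The leading terms $(a_1y^3+a_2x^3y,\;b_1x^5+b_2x^2y^2)^T$ studied in \cite{ARG} have $\bt=(2,3)$ and $r=7>|\bt|$. Assume that such a term is polynomially integrable and has an isolated singularity. By Theorem \ref{main2}, it is not a model for all its integrable perturbations. By Theorem \ref{main}, these are determined by $\F_7+\F_8+\F_9$.

\smallskip

Cubic homogeneous leading terms lie on the boundary $r=|\bt|=2$ of Theorem \ref{main2}. The introduction of the preprint \cite{AGR1} states that the Hamiltonian field of $x^3y+xy^3-y^5/5$ is not orbitally equivalent to its cubic part. Theorem \ref{main2} says that it is, and this can be checked independently. The Jacobian ideal $J$ of $x^3y+xy^3$ satisfies $(x,y)^5=(x,y)^2J$ by (F1), so this function is $4$-determined.

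\begin{thebibliography}{99}

\bibitem{AC} {\sc N. A'Campo}, {\it La fonction z\^eta d'une monodromie}, Comment. Math. Helv. {\bf 50} (1975), 233--248.

\bibitem{ACGG} {\sc A. Algaba, I. Checa, C. Garc\'{\i}a, J. Gin\'e}, {\it Analytic integrability inside a family of degenerate centers}, Nonlinear Anal. Real World Appl. {\bf 31} (2016), 288--307.

\bibitem{ADGG} {\sc A. Algaba, M. D\'{\i}az, C. Garc\'{\i}a, J. Gin\'e}, {\it Analytic integrability around a nilpotent singularity: the non-generic case}, Commun. Pure Appl. Anal. {\bf 19} (2020), 407--423.

\bibitem{AGaG} {\sc A. Algaba, E. Gamero, C. Garc\'{\i}a}, {\it The integrability problem for a class of planar systems}, Nonlinearity {\bf 22} (2009), 395--420.

\bibitem{AGG} {\sc A. Algaba, C. Garc\'{\i}a, J. Gin\'e}, {\it Analytic integrability around a nilpotent singularity}, arXiv:1805.01726.

\bibitem{AGR0} {\sc A. Algaba, C. Garc\'{\i}a, M. Reyes}, {\it Like-linearizations of vector fields}, Bull. Sci. Math. {\bf 133} (2009), 806--816.

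\bibitem{AGR1} {\sc A. Algaba, C. Garc\'{\i}a, M. Reyes}, {\it The analytic integrability problem for perturbations of homogeneous quadratic Lotka--Volterra systems}, arXiv:1805.02873.

\bibitem{AGR2} {\sc A. Algaba, C. Garc\'{\i}a, M. Reyes}, {\it Analytical integrability problem for perturbations of cubic Kolmogorov systems}, Chaos Solitons Fractals {\bf 113} (2018), 1--10.

\bibitem{AGRG} {\sc A. Algaba, C. Garc\'{\i}a, M. Reyes, J. Gin\'e}, {\it Analytically integrable system orbitally equivalent to a semi-quasihomogeneous system}, Nonlinear Anal. {\bf 234} (2023), 113304.

\bibitem{ARG} {\sc A. Algaba, M. Reyes, J. Gin\'e}, {\it Local analytic integrability for a class of degenerate planar vector fields}, Adv. Nonlinear Stud. {\bf 25} (2025), 921--934.

\bibitem{Ar} {\sc M. Artin}, {\it On the solutions of analytic equations}, Invent. Math. {\bf 5} (1968), 277--291.

\bibitem{BHPV} {\sc W. Barth, K. Hulek, C. Peters, A. Van de Ven}, {\it Compact Complex Surfaces}, 2nd ed., Springer, 2004.

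\bibitem{CLS} {\sc C. Camacho, A. Lins Neto, P. Sad}, {\it Topological invariants and equidesingularization for holomorphic vector fields}, J. Differential Geom. {\bf 20} (1984), 143--174.

\bibitem{FJ} {\sc C. Favre, M. Jonsson}, {\it The Valuative Tree}, Lecture Notes in Math. 1853, Springer, 2004.

\bibitem{GP1} {\sc Y. Genzmer, E. Paul}, {\it Normal forms of foliations and curves defined by a function with a generic tangent cone}, Mosc. Math. J. {\bf 11} (2011), 41--72.

\bibitem{GP2} {\sc Y. Genzmer, E. Paul}, {\it Moduli spaces for topologically quasi-homogeneous functions}, J. Singul. {\bf 14} (2016), 3--33.

\bibitem{L} {\sc R. Lazarsfeld}, {\it Positivity in Algebraic Geometry II}, Springer, 2004.

\bibitem{M} {\sc J.-F. Mattei}, {\it Modules de feuilletages holomorphes singuliers: I. \'Equisingularit\'e}, Invent. Math. {\bf 103} (1991), 297--325.

\bibitem{MM} {\sc J.-F. Mattei, R. Moussu}, {\it Holonomie et int\'egrales premi\`eres}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 13} (1980), 469--523.

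\bibitem{T} {\sc J.-C. Tougeron}, {\it Id\'eaux de fonctions diff\'erentiables I}, Ann. Inst. Fourier {\bf 18} (1968), 177--240.

\bibitem{Tr} {\sc Truong Hong Minh}, {\it Sliding invariants and classification of singular holomorphic foliations in the plane}, arXiv:1304.4805.

\end{thebibliography}

\end{document}
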